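\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

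\title{An elementary construction of b-terminal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan et al.\ that every fractional
b-log variety has a $\Q$-factorial b-terminal resolution. The resolution is
the blow-up of a single ideal on any log resolution. Apart from Hironaka's
theorem, the proof needs only textbook algebra. It uses neither the minimal
model program nor the theory of toric varieties and toroidal embeddings.
\end{abstract}
\thanks{\emph{Mathematics Subject Classification (2020):} Primary 14E15,
Secondary 14E30.}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal variety over an algebraically closed field $\bk$ of
characteristic zero, with function field $K$. A fractional b-divisor $\bfD$
prescribes a coefficient $d_E\in[0,1)\cap\Q$ for every prime divisor $E$ on
every normal model of $K$, and so puts a boundary $\bfD_Y$ on each such model
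$Y$. Chan et al.~\cite{C+} showed that there is a minimal model program for
the divisors $K_Y+\bfD_Y$, called the b-log MMP. Its steps are by definition
those of the ordinary log MMP. The substantial point is the existence of a
model from which to start, and this is the theorem that we reprove.

\begin{theorem}[{\cite[Theorem 2.29, Corollary 4.12]{C+}}]\label{th:main}
For every normal variety $X$ and every fractional b-divisor $\bfD$ on $X$,
there is a projective birational morphism $Y\to X$ with $Y$ normal and
$\Q$-factorial and $(Y,\bfD)$ b-terminal.
\end{theorem}

We do not assume that $X$ is quasi-projective or that $K_X+\bfD_X$ is
$\Q$-Cartier.

The problem comes from noncommutative algebraic geometry, where $\bfD$ records
the ramification of a Brauer class. In that setting it was solved by Chan and
Ingalls for surfaces \cite{CI}, and by Nanayakkara for classes of order two
\cite{Nan}. The proofs of the general case that we know are the two in
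\cite{C+}. Both pass to a log resolution, extract exactly the exceptional
divisors of non-positive b-discrepancy, and observe that doing so lowers no
b-discrepancy. We keep this plan. Its difficulty lies in the extraction. The
first proof in \cite{C+} quotes it as a consequence of the existence of
minimal models \cite{BCHM}. The second shows, by induction along towers of
blow-ups, that the divisors in question arise from blowing up strata. It then
identifies them with rays of a conical polyhedral complex, performs successive
star subdivisions, and turns the subdivided complex into a variety by the
theory of toroidal embeddings \cite{KKMS}.

We replace these arguments by two direct computations. First, if $E$ has log
discrepancy at most one, then its logarithmic Jacobian is a unit. Hence the
operators $x_i\,\partial/\partial x_i$ preserve the valuation ideals of $E$,
and these ideals are monomial. Second, for a set $S$ of such divisors and
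integers $m_E$, the affine charts of
\[
 Y=\Proj\bigoplus_{\ell\ge0}
 \{\varphi\in\cO_X\mid v_E(\varphi)\ge \ell m_E\text{ for all }E\in S\}
\]
are visibly intersections of valuation rings. When $m_E$ is read off from a
slightly perturbed polyhedron circumscribed about a ball, a multiple of each
$E$ is cut out on these charts by one Laurent monomial. This shows at once
that $E$ appears on $Y$ and that $Y$ is $\Q$-factorial. There is no induction,
and since $Y$ is defined globally there is nothing to glue.

The ingredients have precedents. It is well known that log canonical places of
snc pairs are monomial; see \cite{dFEI,JM} for related results. That ideals
stable under logarithmic derivations are monomial is used by Abramovich,
Temkin and W{\l}odarczyk \cite[Section 3.4]{ATW}. For a single locally toric
valuation, the above Proj is studied by W{\l}odarczyk
\cite[Section 5.2]{Wlo}. The correspondence between the facets of a Newton
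polyhedron and the divisors on a normalized blow-up can be found in \cite{HS},
and circumscribing a ball is a classical way to prescribe the facet normals of
a polyhedron. Our contribution is to combine these ideas into a short proof.
None of the results just mentioned is assumed.

The paper is arranged as follows. Section~\ref{sec:discrepancy} recalls
b-discrepancy and describes the divisors of log discrepancy at most one over
an snc pair. In Section~\ref{sec:resolution} we extract them and prove
Theorem~\ref{th:main}. Section~\ref{sec:mmp} recalls how the b-log MMP
follows.

Besides basic properties of differentials, normal rings and Proj, the proof of
Theorem~\ref{th:main} uses the following three facts.
\begin{itemize}
\item \emph{Hironaka's theorem} \cite{Hir}, \cite[Theorem 0.2]{KM}. Given a
divisor on a normal variety $X$, there is a projective birational morphism
from a smooth variety to $X$ whose exceptional locus, together with the proper
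transform of the divisor, is supported on a simple normal crossing (snc)
divisor.
\item \emph{Krull's intersection theorem} \cite[Theorem 8.10]{Mat}. Every ideal
$\fa$ of a noetherian local ring $(R,\fm)$ equals $\bigcap_N(\fa+\fm^N)$.
\item \emph{Gordan's lemma} \cite[Proposition 1.2.17]{CLS}. The lattice points
of a rational polyhedral cone form a finitely generated monoid.
\end{itemize}

\section{Divisors of small discrepancy}\label{sec:discrepancy}

\subsection{Recap on b-discrepancy}

A \emph{divisor over} $X$ is a prime divisor $E$ on a normal variety $W$ with a
proper birational morphism $g\colon W\to X$. We identify $E$ with its
valuation $v_E\colon K^\times\to\Z$, and write $\cO_E$ for the valuation ring.
The \emph{centre} of $E$ is $C_XE=g(E)$, and $E$ is \emph{exceptional} over $X$
if its centre has codimension at least two.

A \emph{fractional b-divisor} $\bfD$ is a choice of numbers
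$d_E\in[0,1)\cap\Q$ such that $\bfD_W=\sum_{E\subset W}d_EE$ is a finite sum on
every normal model $W$. The pair $(X,\bfD)$ is then a \emph{fractional b-log
variety}. Canonical divisors on all models are taken with respect to one
rational top form.

\begin{definition}[{\cite[Section 2.2]{C+}}]
Suppose that $K_X+\bfD_X$ is $\Q$-Cartier. The \emph{log discrepancy} and the
\emph{b-discrepancy} of a divisor $E$ over $X$ are
\[
 A_X(E)=1+\coeff_E\bigl(K_W-g^*(K_X+\bfD_X)\bigr),\qquad
 b(E;X,\bfD)=\frac{A_X(E)}{1-d_E}-1 .
\]
The pair $(X,\bfD)$ is \emph{b-terminal} if the infimum of $b(E;X,\bfD)$ over
all exceptional $E$ is positive. It is \emph{b-canonical}, \emph{b-lt} or
\emph{b-lc} if this infimum is $\ge0$, $>-1$ or $\ge-1$, respectively.
\end{definition}

Note that $A_X(E)$ is the usual log discrepancy of the pair $(X,\bfD_X)$, and
that $b(E;X,\bfD)=0$ when $E$ is a divisor on $X$.

\subsection{Snc pairs}\label{sec:snc}

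From here through Section~\ref{sec:blowup}, $X$ is smooth of dimension $n$ and
$\bfD_X$ has snc support. At each closed point $p$ we fix a regular system of
parameters $x_1,\dots,x_n$ of $(R,\fm)=(\cO_{X,p},\fm_p)$ such that
$\bfD_X=\sum d_iH_i$ near $p$. Here $H_i$ is the prime divisor with local
equation $x_i$, and $d_i=0$ is allowed. If $p\in C_XE$ then $R\subset\cO_E$,
and we call
\[
 w_E=(v_E(x_1),\dots,v_E(x_n))\in\Z_{\ge0}^n
\]
the \emph{weight} of $E$ at $p$. Thus $v_E(x^a)=\la w_E,a\ra$ for $a\in\Z^n$.
If $\varphi\in R$ has Taylor series $\sum c_ax^a$, then Krull's theorem gives
\begin{equation}\label{eq:krull}
 \varphi\in(x^a\mid c_a\ne0)\subset R .
\end{equation}

\begin{lemma}\label{lm:monomial}
Let $E$ be exceptional over $X$ with $A_X(E)\le1$, and let $p\in C_XE$ be a
closed point. Then $A_X(E)=\sum_i(1-d_i)v_E(x_i)$, and every non-zero
$\varphi\in R$ with Taylor series $\sum c_ax^a$ satisfies
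\begin{equation}\label{eq:monomial}
 v_E(\varphi)=\min\{\la w_E,a\ra\mid c_a\ne0\}.
\end{equation}
\end{lemma}

\begin{proof}
Take local coordinates $t,y_2,\dots,y_n$ at a general point of $E\subset W$,
with $E=\{t=0\}$. Let $L\subset\Omega_{K/\bk}$ be the free $\cO_E$-module with
basis $dt/t,dy_2,\dots,dy_n$. Every $\psi\in K^\times$ is a power of $t$ times
a unit of $\cO_E$, so $d\psi/\psi\in L$. In particular
\[
 \frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}
 =J\,\frac{dt}{t}\wedge dy_2\wedge\dots\wedge dy_n
 \qquad\text{with } J\in\cO_E .
\]
The Jacobian of $g\colon W\to X$ is $Jx_1\cdots x_n/t$, and therefore
\[
 A_X(E)=v_E(J)+\sum_i(1-d_i)v_E(x_i).
\]
The Jacobian vanishes along $E$, because $g$ contracts $E$. So $w_E=0$ would
give $A_X(E)=v_E(J)\ge2$. Hence $w_E\ne0$, the sum above is positive, and
$A_X(E)\le1$ forces the non-negative integer $v_E(J)$ to be zero. This proves
the first claim, and shows that the forms $dx_i/x_i$ are a basis of $L$.

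Consider the derivations $\theta_i=x_i\,\partial/\partial x_i$ of $R$. For
$0\ne\psi\in R$ we have
\[
 \sum_i\frac{\theta_i\psi}{\psi}\,\frac{dx_i}{x_i}=\frac{d\psi}{\psi}\in L ,
\]
so $v_E(\theta_i\psi)\ge v_E(\psi)$. Thus the $\theta_i$ preserve the ideal
$\fa=\{\psi\in R\mid v_E(\psi)\ge v_E(\varphi)\}$. They also act on $R/\fm^N$,
where the monomials of degree less than $N$ form a basis of joint
eigenvectors: $\theta_ix^a=a_ix^a$. In characteristic zero the joint
eigenvalues are distinct, so the image of $\fa$ is spanned by monomials. Since
$\varphi\in\fa$, each $x^a$ with $c_a\ne0$ lies in $\fa+\fm^N$ for all $N$, and
hence in $\fa$. This is the inequality $\le$ in \eqref{eq:monomial}. The
opposite inequality follows from \eqref{eq:krull}.
\end{proof}

\begin{corollary}\label{cr:finite}
Only finitely many exceptional divisors $E$ over $X$ have $A_X(E)\le1$. For
each of them, $w_E$ has at least two non-zero entries, and is independent of
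$p\in C_XE$ up to the order of its entries.
\end{corollary}

\begin{proof}
By \eqref{eq:krull} and \eqref{eq:monomial}, the ideal
$\{\varphi\in R\mid v_E(\varphi)>0\}$ of $C_XE$ is generated by the $x_i$ with
$v_E(x_i)>0$. There are at least two of these since $E$ is exceptional. As
$\sum(1-d_i)v_E(x_i)\le1$, each of them has $d_i>0$. So the non-zero entries of
$w_E$ are the values of $v_E$ on local equations of the components of $\bfD_X$
containing $C_XE$, and these values do not depend on $p$.

We also see that $C_XE$ is a component of an intersection of components of
$\bfD_X$, which leaves finitely many possible centres. Fix a closed point on
each. The bounds $v_E(x_i)\le1/(1-d_i)$ leave finitely many weights at that
point, and the weight determines $E$ by \eqref{eq:monomial}.
\end{proof}

\section{Construction of b-terminal resolutions}\label{sec:resolution}

Let $S$ be any set of exceptional divisors over $X$ with $A_X(E)\le1$. It is
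finite by Corollary~\ref{cr:finite}. For a closed point $p$ put
\[
 S_p=\{E\in S\mid p\in C_XE\},\qquad T_p=S_p\cup\{H_1,\dots,H_n\}.
\]
The weight of $H_i$ is the standard basis vector $e_i$. No two members of $T_p$
have proportional weights: a member of $S_p$ has at least two non-zero entries,
and within $S_p$ proportional weights give the same valuation ring by
\eqref{eq:monomial}. Corollary~\ref{cr:finite} also shows that
\begin{equation}\label{eq:types}
 \text{only finitely many families $(w_E)_{E\in S_p}$ occur as $p$ varies.}
\end{equation}

\subsection{Circumscribed polyhedra}

Given $m=(m_E)\in\R^S$, we set $m_E=0$ for every prime divisor $E$ on $X$, and
define
\[
 P_p=\{u\in\R^n\mid \la w_E,u\ra\ge m_E\text{ for all }E\in T_p\}.
\]
We say that $E\in T_p$ is \emph{active} at $u\in P_p$ if $\la w_E,u\ra=m_E$.

\begin{lemma}\label{lm:ball}
There are positive integers $m_E$, $E\in S$, such that for every closed point
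$p$:
\begin{enumerate}
\item[(a)] each $E\in S_p$ is active at some rational point of $P_p$;
\item[(b)] at each point of $P_p$, the active divisors have linearly
independent weights.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the half-spaces that support the unit ball centred at
$\mathbf 1=(1,\dots,1)$. With $|\cdot|$ the euclidean norm, put
\[
 \mu_E=\la w_E,\mathbf 1\ra-|w_E|,\qquad u_E=\mathbf 1-\frac{w_E}{|w_E|}
 \qquad(E\in T_p).
\]
Then $\mu_{H_i}=0$. For $E\in S$ the number $\mu_E$ is positive and independent
of $p$, by Corollary~\ref{cr:finite}. For $E,F\in T_p$ the difference
\[
 \la w_F,u_E\ra-\mu_F=|w_F|-\frac{\la w_F,w_E\ra}{|w_E|}
\]
is zero if $F=E$, and is positive otherwise by the Cauchy--Schwarz inequality.
So for $m=\mu$, each $E\in S_p$ is the only active divisor at some point of
$P_p$. This remains true for $m$ near $\mu$, at the point
$u_E+(m_E-\mu_E)w_E/|w_E|^2$. By \eqref{eq:types}, one open neighbourhood
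$U\subset\R_{>0}^S$ of $\mu$ works for all $p$. Rational points are dense in a
rational hyperplane, so (a) holds for every rational $m\in U$.

For each linearly dependent subfamily of $(w_E)_{E\in T_p}$, choose a
non-trivial relation $\sum c_Ew_E=0$. It involves a member of $S$, since the
$e_i$ are independent. If the whole subfamily is active at one point then
$\sum c_Em_E=0$, which confines $m$ to a hyperplane of $\R^S$. By
\eqref{eq:types}, condition (b) therefore holds for all $p$ once $m$ avoids
finitely many hyperplanes. Choose such a rational $m\in U$ and clear
denominators. This only rescales the polyhedra.
\end{proof}

\subsection{The blow-up}\label{sec:blowup}

Fix $m$ as in Lemma~\ref{lm:ball}. For $\ell\ge0$ let $\cI_\ell\subset\cO_X$ be
the coherent ideal sheaf defined by the conditions $v_E(\varphi)\ge\ell m_E$,
$E\in S$, each imposed on the open sets that meet $C_XE$.

\begin{proposition}\label{pr:extraction}
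The $\cO_X$-algebra $\bigoplus_{\ell\ge0}\cI_\ell$ is finitely generated, and
\[
 f\colon Y=\Proj_X\bigoplus_{\ell\ge0}\cI_\ell\longrightarrow X
\]
is projective and birational. The variety $Y$ is normal and $\Q$-factorial, and
the $f$-exceptional prime divisors are exactly the members of $S$.
\end{proposition}

\begin{proof}
\emph{Finite generation.} By \eqref{eq:krull} and \eqref{eq:monomial}, the
stalk $\cI_{\ell,p}$ at a closed point is generated by the monomials $x^a$ with
$\la w_E,a\ra\ge\ell m_E$ for all $E\in T_p$. These pairs
$(a,\ell)\in\Z^n\times\Z_{\ge0}$ form a finitely generated monoid by Gordan's
lemma, and only finitely many monoids occur by \eqref{eq:types}. So the algebra
is generated in bounded degree, and $Y$ is the blow-up of the non-zero ideal
$\cI_\ell$ for sufficiently divisible $\ell$.

\emph{The charts.} The scheme $Y\times_X\Spec R$ is covered by the spectra of
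the noetherian rings
\[
 B=\bigcup_{j\ge0}x^{-ja}\,\cI_{j\ell,p}\subset K,
 \qquad\text{where } a\in\Z^n,\ \ell>0,\ u=a/\ell\in P_p .
\]
As $p$ varies, every local ring of $Y$ occurs on one of these charts. Let $Z_p$
be the set of prime divisors on $X$ through $p$ other than the $H_i$. They have
$w_E=0$ and $m_E=0$. Since $R$ is normal, a function $\varphi\in K$ lies in
$x^{-ja}\cI_{j\ell,p}$ if and only if
\[
 v_E(\varphi)+j\ell\bigl(\la w_E,u\ra-m_E\bigr)\ge0
 \qquad\text{for all }E\in T_p\cup Z_p .
\]
For the finitely many $E\in T_p$ that are not active at $u$, this holds once
$j$ is large. For the other $E$ it says that $v_E(\varphi)\ge0$. Hence
\begin{equation}\label{eq:chart}
 B=\bigcap_{E\in V}\cO_E,\qquad
 V=\{E\in T_p\mid E\text{ is active at }u\}\cup Z_p .
\end{equation}
In particular $Y$ is normal.

\emph{Every prime divisor of $\Spec B$ belongs to $V$.} This is a standard
property of such intersections \cite[Theorem 12.3]{Mat}, and we recall the
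argument. Suppose that $\fp\subset B$ is a prime of height one with
$B_\fp\ne\cO_E$ for all $E\in V$. A discrete valuation ring is a maximal proper
subring of its fraction field, so $B_\fp\not\subset\cO_E$, and some
$s_E\in B\setminus\fp$ has $v_E(s_E)>0$. Any $\varphi\in K$ has poles along
only finitely many $E\in V$. By \eqref{eq:chart}, a product of powers of the
$s_E$ multiplies $\varphi$ into $B$. Thus $B_\fp=K$, which is absurd. It
follows that every $f$-exceptional divisor lies in $S$.

\emph{Every $E\in S$ is a $\Q$-Cartier divisor on $Y$.} Consider any chart for
which $E\in V$. There is at least one by Lemma~\ref{lm:ball}(a). By
Lemma~\ref{lm:ball}(b) there is $c\in\Z^n$ with
\[
 \la w_E,c\ra>0,\qquad \la w_F,c\ra=0\quad\text{for all }F\in V\setminus\{E\}.
\]
By \eqref{eq:chart}, $x^c$ lies in $B$ and is not a unit. So it vanishes along
some prime divisor of $\Spec B$, and by the previous step the only candidate is
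$E$. Therefore $E$ is a divisor on $Y$, and the divisor of $x^c$ on this chart
is $\la w_E,c\ra E$. The charts with $E\notin V$ do not meet $E$, again by the
previous step. Hence $E$ is $\Q$-Cartier.

Finally, any other prime divisor $F$ on $Y$ differs from the Cartier divisor
$f^*f_*F$ by a combination of members of $S$. So $Y$ is $\Q$-factorial.
\end{proof}

\subsection{b-terminality}

We now return to an arbitrary fractional b-log variety. The comparison of
discrepancies below is that of \cite[Lemma 2.27]{C+}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
On a log resolution of $(X,\bfD_X)$, the boundary given by $\bfD$ is supported
on the proper transform of $\bfD_X$ and the exceptional locus. So by Hironaka's
theorem we may assume that $X$ is smooth and $\bfD_X$ has snc support. Let $S$
be the set of exceptional divisors $E$ over $X$ with $b(E;X,\bfD)\le0$, that
is, with $A_X(E)\le1-d_E$. Let $f\colon Y\to X$ be given by
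Proposition~\ref{pr:extraction}. The $\Q$-Cartier divisor
\[
 f^*(K_X+\bfD_X)-(K_Y+\bfD_Y)=\sum_{E\in S}\bigl(1-d_E-A_X(E)\bigr)E
\]
is effective, and so is its pullback to any higher model. Hence
$A_Y(F)\ge A_X(F)$ for every divisor $F$ over $Y$. If $F$ is exceptional over
$Y$, then it is exceptional over $X$ and is not in $S$, so
\[
 b(F;Y,\bfD)\ge b(F;X,\bfD)>0 .
\]
It remains to bound these numbers away from zero. Only finitely many such $F$
have $A_X(F)\le1$, by Corollary~\ref{cr:finite}. Choose an integer $N>0$ with
$N\bfD_X$ integral. Then $A_X(F)\in\frac1N\Z$, so all the others have
$b(F;X,\bfD)\ge A_X(F)-1\ge1/N$.
\end{proof}

\begin{example}
Let $X=\Spec\bk[x,y]$, and write $E_w$ for the monomial divisor of weight $w$
at the origin. Let $\bfD$ have coefficient $2/3$ along the two axes and along
$E_{(1,1)}$, and zero elsewhere. The exceptional divisors with $A_X\le1$ have
weights $(1,1)$, $(1,2)$, $(2,1)$, and b-discrepancies $1$, $0$, $0$. So
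$S=\{E_{(1,2)},E_{(2,1)}\}$, and we may take $m=(3,3)$. The polyhedron at the
origin has vertices $(3,0)$, $(1,1)$, $(0,3)$, and $Y$ is the blow-up of the
ideal $(x^3,xy,y^3)$. It does not extract $E_{(1,1)}$, whose centre is a
singular point of $Y$.
\end{example}

\begin{remark}
No proof of Theorem~\ref{th:main} can always produce a smooth $Y$. There are
cyclic extensions $K'/K$ of function fields of surfaces such that no smooth
projective model of $K$ has smooth normalization in $K'$ \cite{Abh,AG}. Put
$d_E=1-1/r_E$, where $r_E$ is the ramification index of $E$ in $K'$. Let
$(Y,\bfD)$ be a projective b-terminal model, and let $Y'$ be its normalization
in $K'$. By the Riemann--Hurwitz formula, an exceptional divisor over $Y'$
lying above $E$ has discrepancy $b(E;Y,\bfD)>0$; see \cite[Example 3.6]{C+}. So
$Y'$ is a terminal surface, hence smooth, and $Y$ must be singular. In
particular the snc b-terminal resolutions asked for in
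\cite[Question 2.30]{C+} need not exist.
\end{remark}

\section{The b-log minimal model program}\label{sec:mmp}

For completeness we recall how the b-log MMP is obtained from
Theorem~\ref{th:main}. Here the argument is that of \cite[Section 3]{C+}, and
we claim no simplification.

\begin{corollary}
Let $(X,\bfD)$ be a fractional b-log variety, projective over a normal
quasi-projective variety $U$, and let $Y$ be as in Theorem~\ref{th:main}. Then
$(Y,\bfD_Y)$ is a $\Q$-factorial klt pair. In any log MMP
$Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots$ of this pair over $U$, the
boundary on $Y_i$ is $\bfD_{Y_i}$, and $(Y_i,\bfD)$ is b-terminal. If the
program terminates, its outcome is thus a b-terminal minimal model or a
b-terminal Mori fibre space.
\end{corollary}

\begin{proof}
We have $A_Y(E)\ge1-d_E>0$ for all $E$, so the pair is klt. The inverse of a
step contracts no divisor, so $\bfD_{Y_i}$ pushes forward to $\bfD_{Y_{i+1}}$.
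By \cite[Lemma 3.38]{KM}, a flip or divisorial contraction lowers no log
discrepancy, and strictly raises that of a contracted divisor. The same then
holds for b-discrepancies. An exceptional divisor over $Y_{i+1}$ is either
exceptional over $Y_i$ or is the one contracted divisor, whose b-discrepancy
rises from zero. So the infimum stays positive.
\end{proof}

The same argument shows that flips and divisorial contractions preserve the
b-canonical, b-lt and b-lc conditions.

\begin{thebibliography}{KKMS73}

\bibitem[Abh56]{Abh} S.~S. Abhyankar, \emph{Simultaneous resolution for
algebraic surfaces}, Amer. J. Math. \textbf{78} (1956), 761--790.

\bibitem[AG08]{AG} S.~S. Abhyankar and N.~Gu, \emph{Simultaneous surface
resolution in cyclic Galois extensions}, Proc. Amer. Math. Soc. \textbf{136}
(2008), 449--452.

\bibitem[ATW20]{ATW} D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk,
\emph{Principalization of ideals on toroidal orbifolds}, J. Eur. Math. Soc.
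\textbf{22} (2020), 3805--3866; arXiv:1709.03185.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type}, J. Amer.
Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[C+17]{C+} D.~Chan, K.~Chan, L.~de Thanhoffer de V\"olcsey, C.~Ingalls,
K.~Jabbusch, S.~J. Kov\'acs, R.~Kulkarni, B.~Lerner, B.~Nanayakkara, S.~Okawa
and M.~Van den Bergh, \emph{The minimal model program for b-log canonical
divisors and applications}, arXiv:1707.00834.

\bibitem[CI05]{CI} D.~Chan and C.~Ingalls, \emph{The minimal model program for
orders over surfaces}, Invent. Math. \textbf{161} (2005), 427--452.

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties},
Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[dFEI08]{dFEI} T.~de Fernex, L.~Ein and S.~Ishii, \emph{Divisorial
valuations via arcs}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 425--448;
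arXiv:math/0701867.

\bibitem[Hir64]{Hir} H.~Hironaka, \emph{Resolution of singularities of an
algebraic variety over a field of characteristic zero I, II}, Ann. of Math.
\textbf{79} (1964), 109--203, 205--326.

\bibitem[HS08]{HS} R.~H\"ubl and I.~Swanson, \emph{Adjoints of ideals},
Michigan Math. J. \textbf{57} (2008), 447--462; arXiv:math/0701071.

\bibitem[JM12]{JM} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and
asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62}
(2012), 2145--2209; arXiv:1011.3699.

\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat,
\emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press,
1998.

\bibitem[Mat86]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge
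Univ. Press, 1986.

\bibitem[Nan11]{Nan} B.~Nanayakkara, \emph{Terminal resolutions of Brauer
pairs}, arXiv:1101.0868.

\bibitem[W{\l}o03]{Wlo} J.~W{\l}odarczyk, \emph{Toroidal varieties and the weak
factorization theorem}, Invent. Math. \textbf{154} (2003), 223--331;
arXiv:math/9904076.

\end{thebibliography}

\end{document}
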